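\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Hh}{\overline{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Existence and selection for MFGs]{Short proofs of existence and selection for some first-order stationary mean-field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the existence theorem and of the selection theorem of Gomes, Mitake and Terai for a discounted first-order mean-field game with quadratic Hamiltonian. A maximum principle at two points yields an explicit gradient bound in every dimension and replaces the integral estimates and the Moser iteration. The coupling may tend to infinity at any rate, and an example shows that existence can fail if it is bounded above. We then obtain the vanishing-discount limit with a rate. Finally, we derive the selection criterion for weak solutions from one pointwise inequality, with no restriction on the dimension.
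\end{abstract}

\maketitle

\section{Introduction}

A stationary mean-field game (MFG) couples a Hamilton--Jacobi equation for the cost of a typical player with a transport equation for the density of the population. When future costs are discounted, one asks whether the game has a smooth solution and which solution of the undiscounted game is reached as the discount vanishes. Gomes, Mitake and Terai \cite{GMT} studied both questions for the following model. Our purpose is to simplify their proofs.

\begin{problem}\label{P1}
Let $\Tt^d=\Rr^d/\mathbb{Z}^d$, $0<\alpha<1$ and $V\in C^{1,\alpha}(\Tt^d)$. Let $g:[0,\infty)\to\Rr\cup\{-\infty\}$ be strictly increasing and locally $C^{1,\alpha}$ on $(0,\infty)$. Given $\ep>0$, find $u^\ep$ and $m^\ep\geq0$ with
\begin{equation}\label{DP}
\begin{cases}
\ep u^\ep+\frac12|Du^\ep|^2+V=g(m^\ep)&\text{in }\Tt^d,\\
\ep m^\ep-\div(m^\ep Du^\ep)=\ep&\text{in }\Tt^d.
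\end{cases}
\end{equation}
\end{problem}

The formal limit as $\ep\to0$ is the ergodic game.

\begin{problem}\label{P2}
For the same $g$ and $V$, find $u$, a probability density $m$ and $\Hh\in\Rr$ with
\begin{equation}\label{CP}
\begin{cases}
\frac12|Du|^2+V=g(m)+\Hh&\text{in }\Tt^d,\\
-\div(mDu)=0&\text{in }\Tt^d.
\end{cases}
\end{equation}
\end{problem}

A solution is \emph{classical} if the value function is in $C^{2,\alpha}(\Tt^d)$ and the density is in $C^{1,\alpha}(\Tt^d)$. Unmarked integrals are over $\Tt^d$, and $\av{w}=w-\int w\,dx$. Statements from \cite{GMT} are quoted from the arXiv version of August 2019.

For existence we use two assumptions, the first of which is taken from \cite{GMT}.

\begin{hyp}\label{A1}
There is $m_0>0$ with $g(m_0)=g(1)-\osc V$.
\end{hyp}

\begin{hyp}\label{A2}
$g'>0$ on $(0,\infty)$ and $g(+\infty)=+\infty$.
\end{hyp}

\begin{theorem}\label{T1}
Under Assumptions \ref{A1} and \ref{A2}, Problem \ref{P1} has exactly one classical solution for every $\ep>0$. It satisfies
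\begin{equation}\label{bounds}
m^\ep\geq m_0,\qquad \|Du^\ep\|_\infty\leq 2d\Big(1+\|DV\|_\infty+\frac{\ep}{m_0}\Big).
\end{equation}
\end{theorem}

Existence and uniqueness is the content of \cite[Theorem 1.1]{GMT}, where Assumption \ref{A2} is replaced by
\begin{equation}\label{old}
g'(z)\geq C_1z^\beta,\qquad g(z)\leq C_2+zg(z),
\end{equation}
for some $C_1,C_2>0$ and $\beta\in\Rr$. If $\beta\geq-1$, the first inequality alone implies Assumption \ref{A2}. The values $\beta<-1$ are allowed in the statement in \cite{GMT}, but its proof uses $\beta>-1$ (see Lemma 3.3 and Proposition 3.4 there), and in Section \ref{example} we give a counterexample for each $\beta<-1$. Thus Theorem \ref{T1} covers every $\beta$ for which that statement, made for arbitrary $d$, is true.

All the difficulty in Theorem \ref{T1} lies in the gradient bound. Once it is known, eliminating $m^\ep$ leaves a uniformly elliptic equation for $u^\ep$. This elimination is due to P.-L.~Lions (see the account in \cite{Mu}) and is also used in \cite{GMT}. There, following Evans \cite{Ev}, the bound comes from an energy estimate, a second-order integral identity and a Moser iteration for the density, with a separate argument for $d=1$. For time-dependent games, Mu\~noz \cite{Mu} uses Bernstein's method, which requires differentiating the elliptic equation and smoother data.

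Here we evaluate the elliptic equation at two points and subtract (Proposition \ref{lip}). Doubling the variables with a concave modulus is the method of Ishii and Lions \cite{IL}; see also \cite{AC} for periodic solutions. What makes it effective for \eqref{DP} is that the terms containing $g'$ have a good sign at each of the two points, so they can be discarded whatever their size. The proof is completed in Sections \ref{holder} and \ref{existence} by the linear De Giorgi--Nash and Schauder estimates, on which \cite{GMT} also relies, and by the Leray--Schauder theorem. No linearized problem has to be studied.

The same bounds settle the limit $\ep\to0$ when the limit density is positive.

\begin{theorem}\label{T2}
Suppose that $g'>0$ on $(0,\infty)$ and that Problem \ref{P2} has a classical solution $(u,m,\Hh)$ with $m>0$; this is the case under Assumptions \ref{A1} and \ref{A2}. Then $u$ is constant, and $(m,\Hh)$ is the same for all such solutions. For small $\ep$, Problem \ref{P1} has exactly one classical solution, and
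\[
\Big\|u^\ep+\frac{\Hh}{\ep}\Big\|_{C^{2,\alpha}}\leq C\ep,\qquad
\|g(m^\ep)-g(m)\|_{C^{1,\alpha}}\leq C\ep^2.
\]
Moreover, $m^\ep\to m$ in $C^{1,\theta}(\Tt^d)$ for every $\theta<\alpha$.
\end{theorem}

This result, proved in Section \ref{asymptotics}, corresponds to \cite[Corollary 1.2 and Theorem 1.4]{GMT}, with the sign of $\Hh$ dictated by \eqref{CP}. It shows that the term of order one in the expansion of $u^\ep$ is zero.

If $m$ vanishes on an open set, Problem \ref{P2} may have many solutions, and one works with weak solutions under a growth condition.

\begin{hyp}\label{A3}
$g(+\infty)=+\infty$, and there are $C,\kappa>0$ with $|g(z)|\leq C(1+z^\kappa)$ for $z\geq0$.
\end{hyp}

\begin{definition}\label{weak}
A \emph{weak solution} of Problem \ref{P1} or \ref{P2} consists of a value function in $H^1(\Tt^d)$, a probability density in $L^{\kappa+1}(\Tt^d)$ and, for Problem \ref{P2}, a constant $\Hh$, with the following properties. The first equation holds a.e.\ with ``$\leq$'' in place of ``$=$'', and with equality a.e.\ where the density is positive. The second equation holds in distributions.
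\end{definition}

\begin{theorem}\label{T3}
Let Assumption \ref{A3} hold, and let $(u^\ep,m^\ep)$ and $(u,m,\Hh)$ be weak solutions of Problems \ref{P1} and \ref{P2}. If $\av{u^\ep}\rightharpoonup\bar u$ weakly in $L^1(\Tt^d)$ along a sequence $\ep\to0$, then, along this sequence,
\begin{equation}\label{conv}
\int\big(g(m^\ep)-g(m)\big)(m^\ep-m)\,dx=O(\ep)
\end{equation}
and $m^\ep\to m$ in $L^1(\Tt^d)$. Furthermore,
\begin{equation}\label{crit}
\int\av{\bar u}\,m\,dx\leq\int\av{u}\,m\,dx.
\end{equation}
\end{theorem}

This contains the selection theorem \cite[Theorem 1.9]{GMT}. Indeed, it is assumed there that $g'(z)$ is comparable to $z^{\kappa-1}$, with $\kappa>0$ larger than a threshold that depends on $d$, and the regular weak solutions used there satisfy Definition \ref{weak} and further Sobolev and $BV$ bounds. The proof in \cite{GMT} goes through Mather measures, mollification and Sobolev embeddings. Mitake and Terai \cite{MT} extended the criterion to general convex Hamiltonians, and Terai \cite{Te} gave conditions under which it determines the limit. Both papers also impose a relation between the exponents and the dimension.

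Our proof, in Section \ref{selection}, is a form of the Lasry--Lions monotonicity argument \cite{LL}, and its key estimate \eqref{key} already appears in \cite{GMT}. The simplification comes from first noting that $mDu=0$. This fact is familiar for classical solutions \cite[Section 2.1]{EFGNV} and from the one-dimensional examples in \cite{GMT}. It reduces \eqref{key} to a pointwise inequality and makes $u$ and $m$ bounded, so that the passage to the limit is immediate.

\section{Uniqueness and lack of existence}

\subsection{The monotonicity argument}

Every classical solution of Problem \ref{P1} has $m^\ep>0$: at a zero of $m^\ep$ we would have $Dm^\ep=0$, and the transport equation would read $0=\ep$. Uniqueness of classical solutions is therefore contained in the following standard lemma \cite{LL}.

\begin{lemma}\label{unique}
At most one pair $(u,m)\in C^1(\Tt^d)\times L^1(\Tt^d)$ with $m>0$ satisfies the first equation of \eqref{DP} a.e.\ and the second in distributions.
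\end{lemma}

\begin{proof}
Given two such pairs, integrate the difference of the first equations against $m_1-m_2$, test the difference of the second equations with $u_1-u_2$, and subtract. The result is
\[
\int(m_1-m_2)\big(g(m_1)-g(m_2)\big)+\tfrac12(m_1+m_2)|Du_1-Du_2|^2\,dx=0.
\]
Hence $m_1=m_2$ and $Du_1=Du_2$, and the first equation gives $u_1=u_2$.
\end{proof}

\subsection{An example with a coupling bounded above}\label{example}

The next proposition serves only to compare \eqref{old} with Assumption \ref{A2}; it is not used later.

\begin{proposition}
Let $\beta<-1$, $k=-\beta-1$ and $g(z)=1-z^{-k}$. Then \eqref{old} holds, and Assumption \ref{A1} holds for every $V$. However, for each $d>2/k$ and $\ep>0$ there is $V\in C^2(\Tt^d)$ for which Problem \ref{P1} has no classical solution.
\end{proposition}

\begin{proof}
We have $g'(z)=kz^\beta$, $(1-z)g(z)\leq0$ and $g(0^+)=-\infty$, which gives the first assertion.

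Put $\gamma=2/k<d$ and $r=|x|$ on $[-\frac12,\frac12]^d$. Choose a positive radial function $m$, smooth for $r>0$, with $m=r^{-\gamma}$ near $0$, $m=1$ for $r\geq\frac14$, and $\int m\,dx=1$. Define a radial function $u$ by
\[
u(0)=0,\qquad r^{d-1}m(r)u'(r)=\ep\int_0^r\big(m(s)-1\big)s^{d-1}\,ds.
\]
Then $u$ is constant for $r\geq\frac14$, so $u$ and $m$ extend periodically. The transport equation holds away from $0$. It also holds in distributions, because the flux of $mDu$ through $\partial B_r$ is $O(r^{d-\gamma})$. Near $0$,
\[
g(m)=1-r^2,\qquad u'(r)=\ep r\Big(\frac1{d-\gamma}-\frac{r^\gamma}{d}\Big).
\]
Thus $u$, $|Du|^2$ and $V:=g(m)-\ep u-\frac12|Du|^2$ are in $C^2(\Tt^d)$. By Lemma \ref{unique}, the density of a classical solution for this $V$ would equal $m$, which is unbounded.
\end{proof}

\section{Preliminary estimates}\label{prelim}

In this section and the next, we suppose that
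\begin{equation}\label{onto}
g'>0\text{ on }(0,\infty)\quad\text{and}\quad g\big((0,\infty)\big)=\Rr;
\end{equation}
the general case is reduced to this one in Section \ref{existence}. Adding constants to $g$ and $V$ only adds a constant to $u^\ep$, so we take $g(1)=0$ and $\min V=0$. Set $f=g^{-1}$ and $q=f'/f$. These functions are positive on $\Rr$, with $f\in C^{1,\alpha}_{\rm loc}$ and $q\in C^{0,\alpha}_{\rm loc}$. Also, $f(0)=1$ and $m_0=f(-\osc V)\leq1$.

For $u\in C^2(\Tt^d)$, write $h=\ep u+\frac12|Du|^2+V$ and
\[
A[u]=I+q(h)\,Du\otimes Du,\qquad
b[u]=\ep\Big(1-\frac1{f(h)}\Big)-q(h)\big(\ep|Du|^2+DV\cdot Du\big).
\]
The chain rule gives
\begin{equation}\label{chain}
\div\big(f(h)Du\big)-\ep\big(f(h)-1\big)=f(h)\big(A[u]:D^2u-b[u]\big),
\end{equation}
where $A:D^2u=\sum_{i,j}A_{ij}u_{x_ix_j}$. Hence $(u,f(h))$ solves \eqref{DP} exactly when $A[u]:D^2u=b[u]$. In view of the fixed-point argument, we estimate the solutions of
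\begin{equation}\label{E}
A[u]:D^2u=\sigma\,b[u]+(1-\sigma)\ep u,\qquad 0\leq\sigma\leq1.
\end{equation}
The first bound is obtained as in \cite[Proposition 3.2]{GMT}.

\begin{lemma}\label{lower}
If $u\in C^2(\Tt^d)$ solves \eqref{E}, then $-\osc V\leq\ep u\leq0$ and $f(h)\geq m_0$.
\end{lemma}

\begin{proof}
At a critical point of $u$, \eqref{E} reads
\[
\Delta u=\sigma\ep\Big(1-\frac1{f(\ep u+V)}\Big)+(1-\sigma)\ep u.
\]
The right-hand side is positive if $u>0$, which is impossible at a maximum. It is negative if $\ep u<-\osc V$, which is impossible at a minimum. Finally, $h\geq\ep u\geq-\osc V$.
\end{proof}

We now come to the main estimate.

\begin{proposition}\label{lip}
If $u\in C^2(\Tt^d)$ solves \eqref{E}, then $\|Du\|_\infty\leq2dK$, where $K=1+\|DV\|_\infty+\ep/m_0$.
\end{proposition}

\begin{proof}
Let $\omega(r)=K(2dr-r^2/2)$, so that $K\leq\omega'\leq2dK$ and $\omega''=-K$ on $[0,d]$. Regard $u$ as a periodic function on $\Rr^d$. It is enough to show that
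\[
\Phi(x,y)=u(x)-u(y)-\omega(|x-y|)\leq0\qquad\text{for }|x-y|\leq d.
\]
If not, by periodicity $\Phi$ attains a positive maximum on this set at some $(x,y)$. Then $u(x)>u(y)$ and $x\neq y$. Since $\omega$ is strictly increasing, no integer translate of $y$ is closer to $x$ than $y$ is. Hence $|x-y|\leq\sqrt d/2<d$, and the maximum is interior. With $e=(x-y)/|x-y|$ and $s=\omega'(|x-y|)\geq1$, we get
\[
Du(x)=Du(y)=se.
\]
The second derivatives of $\Phi$ in the directions $(e,0)$, $(0,e)$ and $(\xi,\xi)$ are nonpositive; that is,
\[
u_{ee}(x)\leq-K,\qquad u_{ee}(y)\geq K,\qquad u_{\xi\xi}(x)\leq u_{\xi\xi}(y).
\]
Letting $\xi$ run over an orthonormal basis of $e^\perp$ and adding, we obtain
\begin{equation}\label{lap}
\Delta u(x)-\Delta u(y)\leq-2K.
\end{equation}

On the other hand, at both points \eqref{E} takes the form
\[
\Delta u+q(h)s^2\Big[u_{ee}+\sigma\ep+\sigma\frac{DV\cdot e}{s}\Big]
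=\sigma\ep\Big(1-\frac1{f(h)}\Big)+(1-\sigma)\ep u.
\]
Because $\ep+\|DV\|_\infty\leq K$, the square bracket is nonpositive at $x$ and nonnegative at $y$. As $q>0$, subtracting the two equations and using Lemma \ref{lower} gives
\[
\Delta u(x)-\Delta u(y)\geq\sigma\ep\Big(\frac1{f(h(y))}-\frac1{f(h(x))}\Big)+(1-\sigma)\ep\big(u(x)-u(y)\big)
\geq-\frac{\ep}{m_0}>-K.
\]
This contradicts \eqref{lap}.
\end{proof}

\section{H\"older estimates}\label{holder}

We use two textbook results on linear equations. In both, $A$ is a symmetric matrix field on $\Tt^d$.

\smallskip
\noindent\emph{De Giorgi--Nash estimate} \cite[Theorem 8.24]{GT}. Let $A$ be measurable with $\lambda I\leq A\leq\Lambda I$, $\lambda>0$. If $v\in H^1(\Tt^d)$ is a bounded weak solution of $\div(ADv)=\div F$, then $\|v\|_{C^{0,\gamma}}\leq C(\|v\|_\infty+\|F\|_\infty)$, where $\gamma\in(0,1)$ and $C$ depend only on $d,\lambda,\Lambda$.

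\smallskip
\noindent\emph{Schauder theory} (\cite[Chapter 6]{GT}, \cite[Chapter 4]{Kr}). Let $0<\theta<1$, $A\geq I$, $\|A\|_{C^{0,\theta}}\leq\Lambda$ and $F\in C^{0,\theta}(\Tt^d)$. If $v\in C^2(\Tt^d)$ solves $A:D^2v=F$, then $\|v\|_{C^{2,\theta}}\leq C(d,\theta,\Lambda)(\|v\|_\infty+\|F\|_{C^{0,\theta}})$. For $\ep>0$, the equation $A:D^2v-\ep v=F$ has exactly one solution in $C^2(\Tt^d)$, and $\|v\|_{C^{2,\theta}}\leq C(d,\theta,\Lambda,\ep)\|F\|_{C^{0,\theta}}$.

\begin{proposition}\label{reg}
Let $0<\ep\leq\ep_0$. If $u\in C^2(\Tt^d)$ solves \eqref{E}, then
\[
\|\av u\|_{C^{2,\alpha}}+\|f(h)\|_{C^{1,\alpha}}\leq C,
\]
where $C$ depends only on $d,\alpha,g,V$ and $\ep_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lower} and Proposition \ref{lip}, the functions $\ep u$, $Du$ and $h$ are bounded. Therefore, so are $A[u]$, $b[u]$ and, by \eqref{chain} and \eqref{E}, $B:=\div(f(h)Du)$. The field $f(h)Du$ is $C^1$. Differentiating the definition of $B$ in distributions, we find that $v=u_{x_k}$ is a weak solution of
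\[
\div\big(f(h)A[u]Dv\big)=\div\big(Be_k-f'(h)(\ep v+V_{x_k})Du\big).
\]
Since $m_0I\leq f(h)A[u]\leq CI$, the De Giorgi--Nash estimate bounds $Du$ in some $C^{0,\gamma}$. Then $A[u]$ and the right-hand side of \eqref{E} are bounded in $C^{0,\alpha\gamma}$, and the Schauder estimate bounds $\av u$ in $C^2$. Consequently, they are bounded in $C^{0,\alpha}$, and a second application bounds $\av u$ in $C^{2,\alpha}$. The bound for $f(h)$ follows.
\end{proof}

\section{Existence for the discounted problem}\label{existence}

We recall the Leray--Schauder theorem \cite[Theorem 11.3]{GT}. Let $T$ be a continuous map of a Banach space into itself that takes bounded sets to precompact sets. If the set of solutions of $u=\sigma Tu$, $0\leq\sigma\leq1$, is bounded, then $T$ has a fixed point.

\begin{proof}[Proof of Theorem \ref{T1}]
Uniqueness follows from Lemma \ref{unique}. For existence, suppose first that \eqref{onto} holds, and normalize $g$ and $V$ as in Section \ref{prelim}. Given $w\in C^2(\Tt^d)$, let $Tw$ be the solution $v$ of the linear equation
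\[
A[w]:D^2v-\ep v=b[w]-\ep w.
\]
By Schauder theory, $T$ takes bounded subsets of $C^2$ to bounded subsets of $C^{2,\alpha}$, which are precompact in $C^2$. If $w_n\to w$ in $C^2$, every limit point of $Tw_n$ solves the equation that defines $Tw$, so $T$ is continuous. If $u=\sigma Tu$, then $u$ solves \eqref{E}, and Lemma \ref{lower} and Proposition \ref{reg} bound $u$ in $C^2$ independently of $\sigma$. Hence $T$ has a fixed point $u\in C^{2,\alpha}$. By \eqref{chain}, $(u,f(h))$ is a classical solution, and \eqref{bounds} follows from Lemma \ref{lower} and Proposition \ref{lip}.

In general, keep $g$ on $[m_0,\infty)$ and replace it on $(0,m_0)$ by
\begin{equation}\label{log}
z\mapsto g(a)+ag'(a)\log(z/a),
\end{equation}
with $a=m_0$. The new coupling is locally $C^{1,\alpha}$, satisfies \eqref{onto}, and has the same $m_0$ because $m_0\leq1$. The corresponding solution has $m^\ep\geq m_0$, so it solves the original problem.
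\end{proof}

\section{Refined asymptotics}\label{asymptotics}

\begin{proof}[Proof of Theorem \ref{T2}]
Testing the second equation of \eqref{CP} with $u$ gives $\int m|Du|^2dx=0$. Thus the classical solutions with $m>0$ are characterized by
\[
u\text{ constant},\qquad g(m)=V-\Hh,\qquad\int m\,dx=1.
\]
Since $g$ is strictly increasing, at most one $\Hh$ is possible. Under Assumptions \ref{A1} and \ref{A2}, the function $c\mapsto\int g^{-1}(V-c)\,dx$ is defined and continuous on $[\min V-g(1),\max V-g(1)]$, with integrand at least $m_0$. It is at least $1$ at the left endpoint and at most $1$ at the right one, so $\Hh$ exists.

Next, take a compact interval $J\subset(0,\infty)$ whose interior contains the range of $m$. Outside $J$, replace $g$ by \eqref{log}, with $a$ the nearer endpoint of $J$. The new coupling satisfies \eqref{onto}, hence Assumptions \ref{A1} and \ref{A2}. It suffices to prove the theorem for this coupling. Indeed, $m^\ep$ then takes values in $J$ for small $\ep$, so $(u^\ep,m^\ep)$ solves the original problem, and Lemma \ref{unique} applies.

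Let $\ep\leq1$. By Theorem \ref{T1} and Proposition \ref{reg}, $m^\ep$ is bounded in $C^{1,\alpha}$ and bounded away from $0$, uniformly in $\ep$. Testing the transport equation with $v=\av{u^\ep}$ and using Poincar\'e's inequality gives $\|v\|_{L^2}\leq C\ep$. The same equation reads
\[
\Delta v=\ep\Big(1-\frac1{m^\ep}\Big)-\frac{Dm^\ep\cdot Dv}{m^\ep}.
\]
By the Schauder estimate and interpolation,
\[
\|v\|_{C^{2,\alpha}}\leq C\ep+C\|v\|_{C^{1,\alpha}}\leq C\ep+\tfrac12\|v\|_{C^{2,\alpha}}+C\|v\|_{L^2},
\]
so $\|v\|_{C^{2,\alpha}}\leq C\ep$. With $c_\ep=\Hh+\ep\int u^\ep dx$, the two Hamilton--Jacobi equations give
\[
g(m^\ep)-g(m)=c_\ep+\ep v+\tfrac12|Dv|^2=c_\ep+O(\ep^2)\quad\text{in }C^{1,\alpha}.
\]
The continuous functions $m^\ep$ and $m$ have the same integral, so they agree at some point. Hence $c_\ep=O(\ep^2)$. Since $u^\ep+\Hh/\ep=v+c_\ep/\ep$, both rates follow. In particular, $m^\ep\to m$ uniformly and, by the $C^{1,\alpha}$ bound, in $C^{1,\theta}$ for $\theta<\alpha$.
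\end{proof}

\section{Convergence and selection}\label{selection}

This section is independent of the preceding ones. We suppose that Assumption \ref{A3} holds and set $p=2(\kappa+1)/\kappa$, so that $\frac1{\kappa+1}+\frac2p=1$.

\subsection{Weak solutions}

\begin{lemma}\label{test}
For a weak solution of either problem, the value function is in $W^{1,p}(\Tt^d)$, and the transport equation can be tested with any function in $W^{1,p}(\Tt^d)$. For a weak solution of Problem \ref{P2}, $u$ and $m$ are bounded, and
\begin{equation}\label{rest}
g(m)+\Hh=V\quad\text{a.e.\ on }\{m>0\}.
\end{equation}
\end{lemma}

\begin{proof}
Denote a solution of either problem by $(u,m)$. Then $|Du|^2\leq C(1+m^\kappa+|u|)$, with $m^\kappa\in L^{p/2}$. By this inequality and Poincar\'e's, $u\in W^{1,s}$ implies $u\in W^{1,\min(2s,p)}$. Starting from $s=2$, we reach $W^{1,p}$ in finitely many steps. By H\"older's inequality, $m$ and $mDu$ lie in the dual of $L^p$, and the assertion on test functions follows by density.

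For Problem \ref{P2}, testing with $u$ gives $\int m|Du|^2dx=0$, whence \eqref{rest}. As $g(+\infty)=+\infty$, $m$ is bounded. The Hamilton--Jacobi inequality then shows that $u$ is Lipschitz.
\end{proof}

\subsection{Selection}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\rho=g(m^\ep)-g(m)-\ep u^\ep-\Hh\in L^{p/2}(\Tt^d)$. Almost everywhere on $\{m^\ep>0\}$, the equation for $u^\ep$ and the inequality for $u$ give
\[
\rho\leq\tfrac12|Du^\ep|^2-\tfrac12|Du|^2\leq Du^\ep\cdot D(u^\ep-u).
\]
Almost everywhere on $\{m>0\}$, \eqref{rest} gives $\rho=g(m^\ep)-V-\ep u^\ep\geq0$. Therefore,
\[
(m^\ep-m)\rho\leq m^\ep Du^\ep\cdot D(u^\ep-u)\quad\text{a.e.\ in }\Tt^d.
\]
By Lemma \ref{test}, the integral of the right-hand side is $\ep\int(1-m^\ep)(u^\ep-u)\,dx$. Since $m^\ep$ and $m$ have integral $1$, we obtain
\begin{equation}\label{key}
0\leq\int\big(g(m^\ep)-g(m)\big)(m^\ep-m)\,dx\leq\ep\Big(\int\av u\,m^\ep\,dx-\int\av{u^\ep}\,m\,dx\Big).
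\end{equation}
The functions $u$ and $m$ are bounded, while $m^\ep$ and $\av{u^\ep}$ are bounded in $L^1$. This proves \eqref{conv}.

For $\delta>0$, let $c_\delta=\inf\{g(z+\delta)-g(z):0\leq z\leq\|m\|_\infty\}$. This number is positive, because $g$ is strictly increasing and each $[z,z+\delta]$ contains one of finitely many intervals $[j\delta/2,(j+1)\delta/2]$. Moreover,
\[
|m^\ep-m|\leq\delta+c_\delta^{-1}\big(g(m^\ep)-g(m)\big)(m^\ep-m).
\]
Hence $m^\ep\to m$ in $L^1$. Finally, \eqref{key} gives $\int\av{u^\ep}\,m\,dx\leq\int\av u\,m^\ep\,dx$. As $u$ and $m$ are bounded, we may let $\ep\to0$, and \eqref{crit} follows.
\end{proof}

\end{document}
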